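\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On the number of vacancies in solids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equilibrium concentration of vacancies is derived from the Gibbs distribution of particles in the continuum, in dimension $d\ge 2$, without assuming a lattice. For every finite-range Lipschitz pair potential with a hard core it is at least $e^{-(pv-u)/T}$, where $v$ and $u$ are the volume and the potential energy per particle. For hard spheres, and for spheres with a short-range attraction, the Arrhenius law is proved with its exact formation enthalpy, up to powers of $T$. Hard spheres at fixed density give a concentration independent of temperature. For hard discs an exact formula is obtained at every fugacity $z$: the density of Delaunay triangles whose circumcentre can receive another disc is $2(p/T)^2/z$. It leads to the vacancy concentration within a constant factor.
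\end{abstract}

In the grand canonical ensemble a configuration $X$ of particles in a box $\Lambda\subset\mathbb R^d$, $d\ge2$, has the weight $w(X)=z^{|X|}e^{-\beta U(X)}$, where $\beta=1/T$ and $z=e^{\beta\mu}$. The pressure is given by
\begin{equation}
P=\beta p=\lim_{\Lambda}\frac{\ln\Xi_\Lambda}{|\Lambda|}\;,\qquad
\Xi_\Lambda=\int w(X)\,dX\;,\qquad dX=\sum_N\frac{dx_1\cdots dx_N}{N!}\;.
\end{equation}
The energy $U$ comes from a pair potential $\varphi(r)$ which is infinite for $r<1$, Lipschitz for $r\ge1$, and of finite range. Hard spheres have $\varphi=0$ for $r\geq1$. A \emph{state} is any translation-invariant Gibbs measure of the infinite system. Its conditional law in a bounded region is proportional to $w(X)dX$, with the interaction with the outside included in $U$.

We use two standard facts. The first is the variational principle \cite{GM,Geo}. A translation-invariant law with density $\rho=1/v$, potential energy $u$ per particle and entropy $s$ per particle (relative to $dX$) satisfies $\rho(s+\ln z-\beta u)\le P$. Equality holds for states, so that
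\begin{equation}\label{var}
\mu=u-Ts+pv\;.
\end{equation}
The second is the insertion identity \cite{Wid,NZ}. With $h(y,X)=\sum_{x\in X}\varphi(|y-x|)$ and any $F\ge0$,
\begin{equation}\label{gnz}
\Big\langle\sum_{x\in X}F(x,X\setminus x)\Big\rangle=z\int\av{F(y,X)\,e^{-\beta h(y,X)}}\,dy\;.
\end{equation}

Apostol \cite{Apo} obtained from (\ref{var}) and the theory of dilute solutions the defect concentrations $e^{-q/T}$ and $e^{-s_0}$. There the sites, the formation heat $q$ and the formation entropy $s_0$ are taken as given. Here only $\varphi$ is given, so a vacancy has to be defined without sites. Divide space into half-open cubic cells of side $a=d^{-1/2}$, each of which holds at most one particle. A cell is \emph{vacant} if a further particle fits in it, that is, if it contains a point $y$ with $h(y,X)<\infty$. It is \emph{vacant at level $E$} if it contains a point with $h(y,X)\le E$. We write $n/N$ and $n(E)/N$ for the mean numbers of such cells per particle. Up to a factor depending only on $d$, $n$ is the largest number of particles that can be added at once without moving the others.

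The results are the bounds (\ref{lower}) and (\ref{upper}), the laws (\ref{hs}), (\ref{sticky}) and (\ref{discs}), and the exact formula (\ref{exact}). The letters $c$ and $C$ denote positive constants depending only on $d$ and $\varphi$.

\medskip

We begin with the existence of vacancies. Fix a cell $Q$, which is occupied with probability $\chi=\rho a^d$. Let $\av{\cdot}_1$ be the average given that it is occupied, and put
\[
W=\int_Q e^{-\beta h(y,X\setminus Q)}\,dy\;.
\]
Given the outside, $Q$ is empty or occupied with odds $1:zW$. Hence, for any event $G$ that depends only on the outside,
\begin{equation}\label{cell}
\Pr(Q\text{ empty},\,W>0,\,G)=\chi\,\av{\one_G/zW}_1\;.
\end{equation}

The entropy of a union of cells is the entropy of the occupation numbers, which is non-negative, plus the conditional entropy of the positions. By the chain rule, and because conditioning lowers entropy, the latter is at least the sum of the entropies of the single positions, each given everything else. Such a position has the probability density $e^{-\beta h}/W$, and $\av{h}_1=2u$. Therefore $s\ge\av{\ln W}_1+2\beta u$, and (\ref{var}) gives
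\begin{equation}\label{log}
\av{\ln zW}_1\le\beta(pv-u)\;.
\end{equation}
Jensen's inequality in (\ref{cell}) now shows that \emph{in every state, at every temperature and pressure,}
\begin{equation}\label{lower}
\frac nN\ \ge\ e^{-q/T}\;,\qquad q=pv-u\;.
\end{equation}

The bound survives a stricter definition of a vacancy. Suppose that a vacant cell is counted only if its surroundings pass a test $G$, for instance that they resemble those of a lattice site. Let $\alpha=\av{\one_G}_1>0$ be the fraction of the actual particles that pass this test. By (\ref{cell}),
\[
\av{(1-\one_G)\ln zW}_1\ge-\av{1/zW}_1\ge-1/\chi\;.
\]
Together with (\ref{log}) and Jensen's inequality on $G$, this shows that the concentration of these vacancies is at least $\alpha\exp[-(q/T+1/\chi)/\alpha]$.

\medskip

An upper bound does not follow in the same way. The identity (\ref{gnz}) controls the total volume of the holes, and this volume might be shared among a very large number of tiny ones. We exclude this possibility by showing that, \emph{for every state and every $E$,}
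\begin{equation}\label{upper}
\Pr(Q\text{ vacant at level }E)\le L_0^{\,C}\,e^{(E-\mu)/T}\;,\qquad L_0=2+\beta+|\ln z|\;.
\end{equation}
For hard spheres one may put $\beta=1$ in $L_0$. The idea is to enlarge the hole by dilating a ball around it. Particles that obstruct the dilation are deleted. The cost of deleting them is recovered from the nearly touching pairs that the dilation opens up.

Let the origin lie in $Q$. Choose a multiple $L$ of $5$ between $C_0L_0^2$ and $2C_0L_0^2$, where $C_0$ is large compared with the constants below. Put
\[
J=2d+1\;,\qquad \eta_J=L^{-d-2}\;,\qquad \eta_k=\eta_{k+1}^{\,d+4}\quad(0\le k<J)\;.
\]
Let $B_k$ be the open ball of radius $(k+1)L$. We condition on the particles outside $B=B_{J+1}$, and call $Z$ the conditional partition function. There are at most $M=CL^d$ particles in $B$. Call a pair \emph{$k$-close} if its distance is less than $1+\eta_k$. Let $N_k$ be one plus the number of $k$-close pairs in $B_k$.

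Take a configuration $X$ in $B$ and a point $x_0\in Q$ with $h(x_0,X)\le E$. Since $N_0\ge1$ and $N_J\le CL^d<L^{J/2}$, there is a $k<J$ with $N_{k+1}\le L^{1/2}N_k$. Cut $B_{k+1}\setminus B_k$ into $L/5$ shells of width $5$. One of them contains at most $5N_kL^{-1/2}$ pairs that are $(k+1)$-close. In the middle fifth of this shell choose a radius $R\in L^{-d-1}\mathbb Z$ such that no particle is nearer than $\frac12L^{-d-1}$ to the sphere $|x|=R$. This is possible because $M<L^{d+1}$.

Let $D$ consist of the particles inside this sphere that are $(k+1)$-close to a particle outside it. They lie outside $B_k$, and their number is $b\le5N_kL^{-1/2}$. Choose also a maximal family of disjoint $k$-close pairs in $B_k$, say $m$ of them, and one member $x_1,\dots,x_m$ of each. A particle belongs to boundedly many close pairs, so $N_k\le1+Cm$. As $b$ is an integer,
\begin{equation}\label{bm}
b\le CmL^{-1/2}\le m\;,
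\end{equation}
including when $m=0$. Write $Y$ for what remains of $X$ without $D$ and $x_1,\dots,x_m$.

Put $t=\eta_{k+1}/L^2$, and obtain $Y^t$ by multiplying the points of $Y$ inside the sphere by $1+t$. For $0\le i\le m$ let $y_i$ be any point within $t/4$ of $(1+t)x_i$. The configuration $X'=Y^t\cup\{y_0,\dots,y_m\}$ arises from $(X\setminus D)\cup\{x_0\}$ by moving each inner point by at most $\eta_{k+1}$. It has no overlaps. Indeed, two inner points are now at least $1+t/2$ apart, while an inner and an outer point were at least $1+\eta_{k+1}$ apart before the move.

The move changes the energy by at most $CL^d\eta_J\le T$. Deleting $D$ raises the energy by at most $Cb$ and does not affect $h(x_0,X)$. So $w(X)\le K^be^{1+\beta(E-\mu)}w(X')$, with $K=ze^{C\beta}$. Integrating over the $y_i$, each in a ball of volume $\omega=ct^d$, we get
\begin{equation}\label{compare}
w(X)\le\frac{K^be^{1+\beta(E-\mu)}}{\omega^{m+1}}\int_{B^{m+1}}w(Y^t\cup\{y_0,\dots,y_m\})\,dy_0\cdots dy_m\;.
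\end{equation}

Now fix $k,R,m,b$, and integrate (\ref{compare}) over all $X$ that admit these values. The right side depends on $Y$ alone. The points of $D$ contribute at most $|B|^b$. Each $x_i$, $i\ge1$, is $k$-close to a point of $Y$, so it contributes at most $CL^d\eta_k$. The map $Y\mapsto Y^t$ has Jacobian at least $1$. It is injective, because by the choice of $R$ no point crosses the sphere. The remaining integral of $w$ over $Y^t$ and $y_0,\dots,y_m$ is at most $M^{m+1}Z$. The probability of these configurations is therefore at most
\begin{equation}
e^{1+\beta(E-\mu)}\;\frac M\omega\;\big(|B|K\big)^b\left(\frac{CL^d\eta_kM}{\omega}\right)^m .
\end{equation}
The last bracket is at most $CL^{4d}\eta_{k+1}^4\le CL^{-8}$. By (\ref{bm}) and the choice of $L$,
\[
b\ln(|B|K)\le CmL^{-1/2}(\ln L+L_0)\le m\;.
\]
The sum of the last two factors over $b\le m$ and over $m$ is thus bounded by a constant. There are at most $CL^{d+2}$ choices of $k$ and $R$, and $M/\omega\le L^C$. This proves (\ref{upper}).

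\medskip

We apply this first to hard spheres, with $P\ge2$, whence $z\geq P\geq2$. Let $v_0$ be the volume per sphere at closest packing, and $N_{\max}$ the largest number of spheres in $\Lambda$. From $\Xi_\Lambda\le z^{N_{\max}}e^{|\Lambda|}$ we have $P\le1+v_0^{-1}\ln z$. For the opposite bound, dilate a densest packing by $1+1/P$ and let each centre move in a ball of radius $1/2P$. This gives $Pv_0(1+1/P)^d\ge\ln(czP^{-d})$. Hence
\begin{equation}\label{mu}
Pv_0-C\le\ln z\le Pv_0+d\ln P+C\;.
\end{equation}
By (\ref{gnz}), $\rho\ge z(1-C\rho)$, so $\rho\ge c$. By (\ref{cell}) and $W\le1$, we have $n/N\ge1/z$. Combining these with (\ref{upper}) at $E=0$, we find that \emph{in every state of hard spheres with $P\geq2$, in every dimension,}
\begin{equation}\label{hs}
P^{-C}e^{-Pv_0}\le\frac nN\le P^{C}e^{-Pv_0}\;.
\end{equation}
In three dimensions $v_0=1/\sqrt2$ \cite{Hal}.

Both cases of \cite{Apo} are contained in (\ref{hs}). At fixed pressure it is an Arrhenius law with formation enthalpy $pv_0$. At fixed density a change of $T$ leaves the configurational state, and with it $P=p/T$, unchanged. Then $n/N=e^{-s_0}$ is strictly independent of temperature, with $s_0=Pv_0+O(\ln P)$. In this model the two cases differ by what is held fixed, and both occur in full equilibrium.

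An attraction adds broken bonds to the enthalpy. For $d=2,3,8,24$ the triangular, face-centred cubic, $E_8$ and Leech lattices are densest packings \cite{FT,Hal,Via,CK}. Their contact numbers $\kappa=6,12,240,196560$ are the largest possible \cite{CS}. By compactness there is an $r_0>1$ such that no particle can have more than $\kappa$ others within distance $r_0$. Let $\varphi$ have range at most $r_0$, with $-\varepsilon=\varphi(1)\le\varphi(r)\le0$ for $r\ge1$. Put $u_0=-\kappa\varepsilon/2$, so that always $h\ge2u_0$. We fix $p>0$, allow the constants to depend on it, and let $T\to0$.

The two estimates leading to (\ref{mu}) hold with $z$ replaced by $ze^{-\beta u_0}$. For the first, $U\ge|X|u_0$. For the second, the dilated and displaced lattice has energy at most $u_0+CT$ per particle. Thus $\mu=u_0+pv_0+O(T\ln\beta)$. Since $\int dX=e^{|\Lambda|}$, we have $\rho s\le1$, and (\ref{var}) yields
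\[
p(1-\rho v_0)+\rho(u-u_0)\le CT\ln\beta\;.
\]
Both terms on the left are non-negative, so $\rho\to1/v_0$ and $u-u_0\le CT\ln\beta$. Put $E=2u_0+AT\ln\beta$, with $A$ any sufficiently large constant. By Markov's inequality at least half of the particles have $h\le E$. Then (\ref{gnz}) gives $\rho/2\le ze^{-2\beta u_0}\Pr(h(0,X)\le E)$. This and (\ref{upper}) show that \emph{in every state, as $T\to0$,}
\begin{equation}\label{sticky}
\frac{n(E)}N=T^{O(1)}\exp\left(-\frac{pv_0+\kappa\varepsilon/2}{T}\right).
\end{equation}
The holes counted here have a complete shell of $\kappa$ neighbours, since $E<-(\kappa-1)\varepsilon$ at low $T$. In three dimensions their formation enthalpy is $p/\sqrt2+6\varepsilon$.

\medskip

For hard discs the holes can be counted exactly. Call a point \emph{available} if it is at distance at least $1$ from all the particles, and let $I(x)$ be the indicator of this event. Let $\rho_\Delta$ be the number of available Voronoi vertices per unit area. Equivalently, $\rho_\Delta$ counts the Delaunay triangles of circumradius at least $1$. We shall prove that \emph{in every state of hard discs, at every $z>0$,}
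\begin{equation}\label{exact}
\rho_\Delta=\frac{2P^2}{z}\;.
\end{equation}
The ergodic components of a state are states, so we may assume ergodicity.

By (\ref{gnz}) the correlation functions are $\rho_j(x_1,\dots,x_j)=z^j\av{I(x_1)\cdots I(x_j)}$ when the mutual distances are at least $1$, and zero otherwise. The average is Lipschitz in the points. Moving $x_1$ sweeps thin crescents, which contain two particles only with a probability of second order. This gives the usual hierarchy, valid where the points do not overlap:
\begin{equation}\label{bbgky}
\nabla_{x_1}\rho_j(x_1,\dots,x_j)=-\int\nu\,\rho_{j+1}(x_1,\dots,x_j,x_1+\nu)\,d\nu\;.
\end{equation}
Here and below $\nu,\nu'$ are unit vectors, $d\nu$ is arc length, and $\theta\in[0,\pi]$ is the angle between $\nu$ and $\nu'$. Define the mean stress $\tau$ and a contact integral $\Gamma$ by
\begin{align}
\tau&=\rho\,\mathbb I+\frac12\int\nu\otimes\nu\,\rho_2(0,\nu)\,d\nu\;,\\
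\Gamma&=\int\rho_2(0,\nu)\,d\nu+\frac12\iint(\pi-\theta)\sin\theta\,\rho_3(0,\nu,\nu')\,d\nu\,d\nu'\;.
\end{align}
Formula (\ref{exact}) follows from three identities, which we prove in turn:
\begin{equation}\label{three}
\pi z\rho_\Delta=\Gamma\;,\qquad\Gamma=2\pi\det\tau\;,\qquad\tau=P\,\mathbb I\;.
\end{equation}

The first identity is geometric. Almost surely the Voronoi polygons are bounded and the particles are in general position. Let $V$ be the polygon of a particle, and $V'$ its intersection with the unit disc about that particle. The total turning is $2\pi$ for both convex sets. Hence the sum of the exterior angles of $V$ at its available vertices equals the length of the circular arcs of $V'$, plus the exterior angles of $V'$ at the ends of these arcs.

The arcs, taken over all particles, make up the boundary of the available set. Their ends are its corners. At a corner where the two nearest particles subtend an angle $\theta$, each of the two sets $V'$ has exterior angle $(\pi-\theta)/2$. At a Voronoi vertex the three exterior angles add up to $\pi$. So, per unit area, $\pi\rho_\Delta$ equals the mean boundary length plus the mean sum of $\pi-\theta$ over the corners.

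By (\ref{gnz}) the boundary length is $z^{-1}\int\rho_2(0,\nu)d\nu$. A corner $y$ is made by two particles at $y+\nu$ and $y+\nu'$, and the change to the variables $y,\nu,\nu'$ has Jacobian $\sin\theta$. Applying (\ref{gnz}) twice, the corners have density $(2z)^{-1}\sin\theta\,\rho_3(0,\nu,\nu')\,d\nu\,d\nu'$. This is the first identity.

\medskip

The second identity expresses the balance of forces. Call an \emph{element} either a particle $y$, carrying the matrix-valued measure $\sigma=\mathbb I\,\delta_y$, or a unit segment $[y,y+\nu]$, carrying $\sigma=\nu\otimes\nu$ times length. A sum over elements means an integral, with $dy$ for a particle and $\frac12dy\,d\nu$ for a segment, weighted by the correlation function of all the end points involved.

Two elements of non-zero joint weight are disjoint. For if two segments crossed, their ends would form a convex quadrilateral with sides at least $1$, and one diagonal would be at least $\sqrt2$. By compactness the two elements stay a fixed distance apart.

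Take a smooth $\psi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R\ge3$ put $g(x)=\psi(|x|/R)\,x/|x|^2$. Away from the origin the matrix $\nabla g$ is even in $x$. Its trace $f=\dv g$ is supported in $R\le|x|\le2R$, and $\int f=-2\pi$. With $\cof\sigma=(\tr\sigma)\mathbb I-\sigma$, attach to an element $B$ the vector field
\[
\xi_B(x)=\int\cof\sigma_B(dy)\,g(x-y)\;.
\]
Let $\rho(B,x)$ be the correlation function of the ends of $B$ and the point $x$. Integrate $\dv[\xi_B(x)\rho(B,x)]$ over the exterior of the unit discs about the ends of $B$. By (\ref{bbgky}) and the symmetry between $x$ and $x+\nu$, the volume integral is
\[
\int\dv\xi_B(x)\,\rho(B,x)\,dx+\frac12\iint\nu\cdot[\xi_B(x+\nu)-\xi_B(x)]\,\rho(B,x,x+\nu)\,dx\,d\nu\;.
\]
Writing the difference as an integral along the segment, we obtain
\begin{equation}\label{ward}
\sum_AG(A,B)=-\sum_{y\text{ end of }B}\int\nu\cdot\xi_B(y+\nu)\,\rho(B,y+\nu)\,d\nu\;,
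\end{equation}
where
\[
G(A,B)=\iint\tr[\sigma_A(dx)\cof\sigma_B(dy)\,\nabla g(x-y)]\;.
\]

Now sum (\ref{ward}) over $B$, per unit area. If $B$ is a particle, $\nu\cdot\xi_B(y+\nu)=1$. If $B=[y,y+\nu']$, then $\xi_B(y+\nu)$ is normal to $B$ and points away from its line. Its length is the angle which $B$ subtends at $y+\nu$, namely $(\pi-\theta)/2$. Thus $\nu\cdot\xi_B=\frac12(\pi-\theta)\sin\theta$, and the right side of (\ref{ward}) sums to $-\Gamma$.

On the left side we symmetrize in $A$ and $B$, which translation invariance permits. For $2\times2$ matrices the Cayley--Hamilton theorem gives
\[
\sigma\cof\sigma'+\sigma'\cof\sigma=\tr(\sigma\cof\sigma')\,\mathbb I\;.
\]
So only the trace $f$ of $\nabla g$ survives. On the support of $f$ the two elements do not exclude each other, and therefore
\begin{equation}\label{far}
-\Gamma=\frac12\int f(x)\,\av{\tr[\hat\sigma(x)\cof\hat\sigma(0)]}\,dx\;,
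\end{equation}
with
\[
\hat\sigma(x)=zI(x)\,\mathbb I+\frac{z^2}2\int\!\!\int_0^1\nu\otimes\nu\;I(x-r\nu)\,I(x+(1-r)\nu)\,dr\,d\nu\;.
\]
This is a bounded stationary random field of mean $\tau$. As $R\to\infty$, the mean ergodic theorem shows that the right side of (\ref{far}) tends to $-\pi\tr(\tau\cof\tau)=-2\pi\det\tau$. This is the second identity.

\medskip

The third identity is the virial theorem. We prove it because it is needed in tensor form and for every state, isotropic or not. Let $H$ be a symmetric matrix and $t$ a small number. The map $\mathbb I+tH$ turns the discs into a gas with an elliptical exclusion region, of radius $1+t\,\nu\cdot H\nu+O(t^2)$ in the direction $\nu$. Its fugacity is $z'=z/\det(\mathbb I+tH)$, and its reduced pressure is $P'=P/\det(\mathbb I+tH)$. It suffices to show that, at fixed $z$ and for both signs of $t$,
\begin{equation}\label{tangent}
P'\ge P-t\tr(H\tau)-O(t^2)\;,
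\end{equation}
since then $\tr(H\tau)=P\tr H$ for all $H$.

Divide a large box $\Lambda$ into squares of side $1/3$. Colour them periodically with finitely many colours $1,2,\dots$, so that two squares of one colour are more than $2$ apart. In the weight $w_j$ let the particles of colours up to $j$ have the new fugacity, and let the pairs of such particles have the new exclusion. For a probability density $\pi_*$ put $F_j=\int\pi_*\ln(w_j/\pi_*)\,dX$. For the last colour this is at most the logarithm of the new partition function. We start from our state restricted to $\Lambda$, for which $F_0=P|\Lambda|+o(|\Lambda|)$ by (\ref{var}).

At step $j$, redraw the contents of the squares of colour $j$ from their conditional laws under $w_j$. The remaining particles have the same weight in $w_{j-1}$ and $w_j$. The conditional partition function of a square $Q$ changes from $1+zW$ to $1+z'W_j$, where $W_j$ is its available area under the rule of $w_j$. Hence $F_j$ of the new law exceeds $F_{j-1}$ of the old law by at least the sum, over these squares, of the mean of
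\begin{equation}\label{gain}
\ln\frac{1+z'W_j}{1+zW}=\frac{z'W_j-zW}{1+zW}+O(t^2)\;.
\end{equation}

Uniformly in the configuration, $W_j-W=O(t)$. So (\ref{gain}) is $O(t)$, and each redrawing differs by $O(t)$ in total variation from one that preserves the state. The neighbourhood of $Q$ depends on boundedly many redrawings. Away from the boundary of $\Lambda$, the mean of (\ref{gain}) may therefore be taken in the original state, with an error $O(t^2)$. There it equals $\av{\one_{Q\text{ empty}}(z'W_j-zW)}+O(t^2)$.

In this expression the change of fugacity contributes $-t\rho|Q|\tr H$. The change of shape alters the availability of $y\in Q$ only if a particle $x$ of an earlier colour lies between the circle and the ellipse about $y$. Two such particles have probability $O(t^2)$. By (\ref{gnz}), one of them contributes $\mp z^2\av{I(x)I(y)}\,dx\,dy$, with the minus sign where the ellipse lies outside the circle. In the sum over all squares and colours each unordered pair $x,y$ occurs once. The total per unit area is
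\[
-t\rho\tr H-\frac t2\int\nu\cdot H\nu\,\rho_2(0,\nu)\,d\nu+O(t^2)\;.
\]
This proves (\ref{tangent}), and with it (\ref{three}) and (\ref{exact}).

The resulting sum rule $\Gamma=2\pi P^2$ can be checked at low density. There $\rho_2(0,\nu)\simeq\rho^2+(2\pi/3-\sqrt3/2)\rho^3$, and $\rho_3\simeq\rho^3$ for $\theta\ge\pi/3$. This gives $P^2\simeq\rho^2+\pi\rho^3$, as the second virial coefficient $\pi/2$ requires.

\medskip

Formula (\ref{exact}) removes the powers of $P$ from (\ref{hs}). A vacant cell either is wholly available, which has probability at most $\rho/z$, or meets the boundary of the available set. In the second case it lies next to a particle whose Voronoi polygon has an available vertex. Such particles have density at most $3\rho_\Delta$. Hence, for $P\ge2$,
\begin{equation}\label{np}
n/N\le CP^2/z\;.
\end{equation}
It remains to bound $z$ from below, with $v_0=\sqrt3/2$.

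Let $\delta(x)=\min(1,r_6-1)$, where $r_6$ is the distance from the particle $x$ to its sixth nearest neighbour. Intersect the Voronoi polygon of $x$ with the disc of radius $1/\sqrt3$ about $x$. The neighbours cut caps from this disc. The caps are disjoint, since no point is nearer than $1/\sqrt3$ to three particles. Write their half-angles as $\pi t_i/6$, with $1\ge t_1\ge t_2\ge\dots$ and $\sum t_i\le6$, taking $t_i=0$ for absent caps. Then $\sum t_i^2\le5+t_6$ and $1-t_6\ge c\delta(x)$.

The function $(\vartheta-\sin\vartheta\cos\vartheta)/\vartheta^2$ increases on $(0,\pi/6]$. So the area of a cap is at most $t_i^2$ times that of a cap with $t_i=1$. Six of the latter leave exactly the area $v_0$. The intersection therefore has area at least $v_0+c\delta(x)$. If $\Lambda^+$ is the unit neighbourhood of $\Lambda$, it follows that for $\lambda\ge1$
\begin{equation}\label{area}
w(X)\le e^{\lambda|\Lambda^+|}\prod_{x\in X}ze^{-\lambda v_0}e^{-c\lambda\delta(x)}\;.
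\end{equation}

Divide $\Lambda$ into squares of side $1/3$, ordered column by column. If $\delta(x)$ is below a small constant $\delta_0$, the six neighbours of $x$ form a nearly regular hexagon. Two consecutive ones then lie in earlier columns and subtend at $x$ an angle in $[\pi/4,\pi/2]$. Thus in all cases
\[
e^{-c\lambda\delta(x)}\le e^{-c\lambda\delta_0}+\sum e^{-c\lambda(r'+r''-2)/2}\;.
\]
The sum runs over the boundedly many pairs in earlier columns that subtend such an angle and have distances $r',r''\in[1,2]$ from $x$. With $r',r''$ as coordinates, the integral of the right side over a square is at most $C/\lambda^2$. Integrating (\ref{area}) square by square, from the last to the first, we obtain
\[
P\le\lambda+Cz\lambda^{-2}e^{-\lambda v_0}\;.
\]
The choice $\lambda=P-1$, together with (\ref{mu}), gives
\begin{equation}\label{z2}
\ln z=Pv_0+2\ln P+O(1)\;.
\end{equation}

Finally, let $z_1$ be the fugacity at the reduced pressure $P/2$. The variational principle gives $P/2\ge P+\rho\ln(z_1/z)$, and so $Pv\le Pv_0+C$ by (\ref{z2}). Inserting this in (\ref{lower}), and (\ref{z2}) in (\ref{np}), we conclude that \emph{in every state of hard discs with $P\ge4$,}
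\begin{equation}\label{discs}
c\,e^{-Pv_0}\le\frac nN\le C\,e^{-Pv_0}\;.
\end{equation}
In particular, the general bound (\ref{lower}) is attained here within a constant factor.

\medskip

The exponential scarcity of vacancies in hard-sphere solids has long been expected. It is supported by simulations \cite{BA,WHT} and by approximate theories \cite{Gro,MO}. The statistical geometry of Speedy, Reiss and others \cite{SR,Sas} relates the total volume and surface of the cavities to $\mu$ and $p$, and (\ref{cell}) is a cell version of their relation between cavities and free volumes. The closest rigorous law known to us is that of Jansen, K\"onig, Schmidt and Theil \cite{JKST}, for cracks in a one-dimensional chain. The rigorous works known to us in higher dimensions start from a reference lattice, as in \cite{HMR}, or also use the harmonic approximation \cite{BDO}. We know of no earlier proof of (\ref{lower}), (\ref{upper}), or the laws derived from them.

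Exact identities for the Delaunay triangles of hard discs, at most linear in the pressure, were given by Stillinger et al.\ \cite{Sti}. The quadratic identity (\ref{exact}) appears to be new. The use of the determinant of the stress was suggested by the conserved area of the Maxwell--Cremona force tiles in static packings \cite{TV}, and by Serre's work on divergence-free positive tensors \cite{Ser}. The auxiliary formula (\ref{z2}) has the familiar free-volume form \cite{SW,Fis}, and the cap argument behind it is the classical one for Thue's theorem \cite{FT}.

The results have limits. They do not prove that the states are crystalline. The powers left open in (\ref{hs}) and (\ref{sticky}) are far from optimal, and (\ref{sticky}) counts only fully coordinated holes. For soft potentials $pv-u$ omits the relaxation around the hole, so (\ref{lower}) is not expected to be sharp for them.

\medskip

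We end with a remark on low dimensions. For hard rods the gaps are independent and exponential with rate $P$. The fraction of gaps that can receive another rod is exactly $e^{-P}$, and (\ref{discs}) is the planar counterpart of this elementary law. In the plane, Richthammer \cite{Ric} proved that every Gibbs measure of hard discs is translation invariant. Thus (\ref{exact}) and (\ref{discs}) hold for all of them. It also follows that a hard-disc solid has no fixed sites against which missing particles could be counted. Its vacancies nevertheless obey the law that counting on a lattice suggests.

\end{document}
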